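\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\res}{{\restriction}}

\begin{document}

\title{Unstable Theories and the Size of Complete Boolean Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Ulrich \cite{CardChar} showed that a nonprincipal ultrafilter on a complete Boolean algebra with the $\lambda$-c.c.\ cannot $\lambda^+$-saturate an unsimple theory, and conjectured a bound for all unstable theories in terms of the size of the algebra. We prove the conjecture in an optimal form: if $T$ is unstable, then the least size of a complete Boolean algebra carrying a nonprincipal ultrafilter which $\lambda^+$-saturates $T$ is exactly $2^\lambda$. For $\aleph_1$-complete ultrafilters, we replace the chain condition bound by an exact value, which is the same for all unsimple theories. We also show that in the canonical inner model for a measurable cardinal, the chain condition bound holds for all nonlow theories.
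\end{abstract}

\section{Introduction}

In \cite{Keisler}, Keisler proposed comparing theories by the saturation of their regular ultrapowers. Since the work of Malliaris and Shelah \cite{DividingLine}, the standard way to separate theories in this order has been to build an ultrafilter on a complete Boolean algebra which is too small, in some respect, to saturate the more complicated theory. In this paper we determine exactly how large the algebra must be in order to saturate an unstable theory.

We work in the framework of Ulrich \cite{BVModels, CardChar}.

\begin{definition}
Suppose $\U$ is an ultrafilter on the complete Boolean algebra $\B$, and $T$ is a theory. Say that $\U$ $\lambda^+$-saturates $T$ if $\mathbf{M}/\U$ is $\lambda^+$-saturated for some (equivalently, every) $\lambda^+$-saturated full $\B$-valued model $\mathbf{M}$ of $T$. Write $\lambda_\U(T)$ for the first infinite $\lambda$ at which this fails, or $\infty$ if there is none.

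Say that $\U$ is nonprincipal if $\bigwedge \U = 0$, and that $\U$ is $\aleph_1$-complete if it is closed under countable meets. Write $\cc(\B)$ for the least cardinal which is not the size of an antichain of $\B$.
\end{definition}

\noindent \textbf{Convention.} Theories are complete and countable, $\lambda$ is an infinite cardinal, and $\V$ is the universe of sets. Low theories are required to be simple, as in \cite{CardChar}; every stable theory is low.

\vspace{2 mm}

The following summarizes what is known about the chain condition. (A) is the main theorem of \cite{CardChar} (Theorems 1.9 and 9.1 there). (B) and (C) are due to Ulrich \cite{Low}, and (D) is due to Malliaris and Shelah \cite{Optimals}; see Theorem 1.8 of \cite{CardChar}.

\begin{theorem}\label{Known}
\
\begin{itemize}
\item[(A)] If $\U$ is a nonprincipal ultrafilter on the complete Boolean algebra $\B$ and $T$ is unsimple, then $\lambda_\U(T) \leq \cc(\B)$.
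\item[(B)] If $\U$ is $\aleph_1$-incomplete, then the same bound holds for all nonlow $T$.
\item[(C)] For suitable $\B$, some $\aleph_1$-incomplete ultrafilter on $\B$ $\cc(\B)^+$-saturates precisely the low theories.
\item[(D)] Assume there is a supercompact cardinal. Then for suitable $\lambda$ and suitable $\B$ with the $\lambda$-c.c., some ultrafilter on $\B$ $\lambda^+$-saturates precisely the simple theories.
\end{itemize}
\end{theorem}

No bound in terms of $\cc(\B)$ can hold for all unstable theories. Indeed, translated into the present language, the main theorem of Malliaris and Shelah \cite{SmallRange} says that for each $\lambda$, the random graph is $\lambda^+$-saturated by an ultrafilter on a c.c.c.\ algebra of size $2^\lambda$. Instead, \cite{CardChar} closes with the conjecture that $\lambda_\U(T) \leq |\B|$ whenever $\U$ is nonprincipal and $T$ is unstable. Two cases are recorded there, in Remark 9.4. The inequality holds if $\U$ is $\aleph_1$-incomplete, by \cite{Pseudosat}. It also holds if $\B = \mathcal{P}(\kappa)$ and $|\kappa^\kappa/\U| = 2^\kappa$, a result credited to Malliaris and Shelah \cite{IndFunct}.

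Our main theorem proves the conjecture, with a better bound.

\begin{theorem}\label{Main}
Suppose $\U$ is a nonprincipal ultrafilter on the complete Boolean algebra $\B$. If $\U$ $\lambda^+$-saturates some unstable theory, then $2^\lambda \leq |\B|$. Thus for every unstable $T$,
\[ \lambda_\U(T) \leq \min\{\lambda : 2^\lambda > |\B|\} \leq |\B|. \]
\end{theorem}

This is best possible for every unstable theory and every value of $|\B|$ (Corollary~\ref{Sharp}). The proof, which makes no use of the completeness or incompleteness of $\U$, occupies Sections~\ref{NamedSec} and \ref{SizeSec}. If $\U$ $\lambda^+$-saturates an unstable theory, then any two disjoint sets of size $\lambda$ in a Boolean ultrapower are separated by a set which has a $\B$-name. When $|\B| < 2^\lambda$ there are few names, and this forces the ultrapower of $\cc(\B)$ to have size at most $\lambda$. Then every binary relation on that ultrapower has a name, which the chain condition forbids.

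In Section~\ref{CompleteSec} we return to unsimple theories, and improve Theorem~\ref{Known}(A) to an exact computation when $\U$ is $\aleph_1$-complete. In this case the quotient by $\U$ of the class of $\B$-names is well-founded, and so collapses to an inner model $N_\U$.

\begin{theorem}\label{CompleteFirst}
Suppose $\U$ is an $\aleph_1$-complete ultrafilter on the complete Boolean algebra $\B$, and $T$ is unsimple. Then $\lambda_\U(T)$ is the least $\lambda$ such that $N_\U$ is not closed under $\lambda$-sequences. In particular, if $\U$ $\lambda^+$-saturates one unsimple theory, then it $\lambda^+$-saturates every theory.
\end{theorem}

In Section~\ref{MeasurableSec} we ask when Theorem~\ref{Known}(A) extends to the nonlow theories. It does if there is no measurable cardinal, by (B), and it does not if there is a supercompact cardinal, by (D). We show that a measurable cardinal is not enough to prevent the extension.

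\begin{theorem}\label{MeasurableFirst}
Suppose $\V = L[D]$, where $D$ is a normal measure. Then $\lambda_\U(T) \leq \cc(\B)$ for every nonprincipal ultrafilter $\U$ on a complete Boolean algebra $\B$ and every nonlow $T$. Hence the supercompact cardinal in Theorem~\ref{Known}(D) cannot be replaced by a measurable cardinal.
\end{theorem}

We do not settle whether $ZFC$ alone proves that simplicity is a dividing line in Keisler's order; see the questions at the end of the paper.

\section{Preliminaries}\label{Prelim}

Throughout, $\B$ is a complete Boolean algebra and $\U$ is an ultrafilter on $\B$.

\subsection{Boolean Algebras}

For nonzero $\mathbf{b} \in \B$, let $\B \res \mathbf{b}$ be the complete Boolean algebra of elements below $\mathbf{b}$. If $(\mathbf{b}_i : i \in I)$ is an antichain, then $\prod_i |\B \res \mathbf{b}_i| \leq |\B|$, with equality if the antichain is maximal. If $\B$ is infinite, then $\cc(\B)$ is regular and uncountable; this is the Erd\H{o}s--Tarski theorem (Theorem 7.15 of \cite{Jech}).

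The next lemma is standard, and is also the starting point of the proof of Theorem~\ref{Known}(A).

\begin{lemma}\label{SigmaLemma}
Suppose $\U$ is nonprincipal. Then some maximal antichain of $\B$ is disjoint from $\U$. Let $(\mathbf{c}_\gamma : \gamma < \sigma)$ be one of least cardinality. Then $\sigma$ is an infinite regular cardinal, $\sigma < \cc(\B)$, and $\bigvee_{\gamma \in X} \mathbf{c}_\gamma \notin \U$ for every $X \subseteq \sigma$ with $|X| < \sigma$.
\end{lemma}
\begin{proof}
Since $\bigwedge \U = 0$, each nonzero $\mathbf{b}$ meets $\lnot \mathbf{u}$ for some $\mathbf{u} \in \U$. So the nonzero elements outside $\U$ are dense, and they include a maximal antichain. As $\U$ is an ultrafilter, $\sigma$ is infinite, and clearly $\sigma < \cc(\B)$.

If $|X| < \sigma$ and $\mathbf{c} := \bigvee_{\gamma \in X} \mathbf{c}_\gamma \in \U$, then $\{\mathbf{c}_\gamma : \gamma \in X\} \cup \{\lnot \mathbf{c}\}$ is a smaller maximal antichain disjoint from $\U$, which is impossible. Finally, partition $\sigma$ into $\cof(\sigma)$ nonempty sets of size less than $\sigma$. The corresponding joins form a maximal antichain disjoint from $\U$, so $\cof(\sigma) = \sigma$.
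\end{proof}

We write $\sigma_\U$ for this cardinal $\sigma$.

\subsection{Boolean Ultrapowers}

Suppose $X$ is a nonempty set. Following Mansfield \cite{Mansfield}, let $X^\B$ be the set of functions $\mathbf{a} : X \to \B$ such that $\bigvee_x \mathbf{a}(x) = 1$ and $\mathbf{a}(x) \wedge \mathbf{a}(y) = 0$ whenever $x \neq y$. Put
\[ \|\mathbf{a} = \mathbf{a}'\| = \bigvee_{x \in X} \mathbf{a}(x) \wedge \mathbf{a}'(x), \]
and let $\|\mathbf{a} \neq \mathbf{a}'\|$ be the complement. The Boolean ultrapower $X^\B/\U$ is the quotient of $X^\B$ by the relation $\|\mathbf{a} = \mathbf{a}'\| \in \U$. We denote the class of $\mathbf{a}$ by $[\mathbf{a}]$.

\subsection{Saturation}

A $\lambda$-distribution in $\U$ is an order-reversing map $\mathbf{A} : [\lambda]^{<\aleph_0} \to \U$ with $\mathbf{A}(\emptyset) = 1$. A multiplicative refinement of $\mathbf{A}$ in $\U$ is a $\lambda$-distribution $\mathbf{B}$ in $\U$ with $\mathbf{B}(s) = \bigwedge_{\alpha \in s} \mathbf{B}(\{\alpha\}) \leq \mathbf{A}(s)$ for all $s$. Say that $\U$ is $\lambda^+$-good if every $\lambda$-distribution in $\U$ has such a refinement.

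We use saturation only through the following theorem. (A) is Lemma 8.6 and Corollary 8.7 of \cite{CardChar}, and (B) is Lemma 8.8 and Corollary 8.9 there. In each case we apply these results to the $\B$-valued model $V^\B \supseteq X^\B$, where $V$ is a transitive model of $ZFC^-$ containing $X$. For regular ultrafilters on sets, both statements go back to Malliaris \cite{HypSeq}. (C) is from \cite{BVModels}.

\begin{theorem}\label{SatFacts}
Suppose $X$ is a nonempty set.
\begin{itemize}
\item[(A)] Suppose $\U$ $\lambda^+$-saturates some unstable theory. Let $\mathbf{a}_{\alpha, i} \in X^\B$ for $\alpha < \lambda$ and $i < 2$, with $[\mathbf{a}_{\alpha, 0}] \neq [\mathbf{a}_{\beta, 1}]$ for all $\alpha, \beta$. Then there are $\mathbf{b}_{\alpha, i} \in \U$ such that $\mathbf{b}_{\alpha, 0} \wedge \mathbf{b}_{\beta, 1} \leq \|\mathbf{a}_{\alpha, 0} \neq \mathbf{a}_{\beta, 1}\|$ for all $\alpha, \beta$.
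\item[(B)] Suppose $\U$ $\lambda^+$-saturates some unsimple theory. Let $\mathbf{a}_\alpha \in X^\B$ for $\alpha < \lambda$, with the $[\mathbf{a}_\alpha]$ pairwise distinct. Then there are $\mathbf{b}_\alpha \in \U$ such that $\mathbf{b}_\alpha \wedge \mathbf{b}_\beta \leq \|\mathbf{a}_\alpha \neq \mathbf{a}_\beta\|$ for all $\alpha \neq \beta$.
\item[(C)] If $\U$ is $\lambda^+$-good, then $\U$ $\lambda^+$-saturates every theory.
\end{itemize}
\end{theorem}

\section{Named Sets}\label{NamedSec}

In this section, we show that saturating an unstable theory produces many subsets of a Boolean ultrapower that have names, and then we exhibit a set that has none.

\begin{definition}
Suppose $\mathbf{S} : X \to \B$ is any function. For $\mathbf{a} \in X^\B$, put
\[ \|\mathbf{a} \in \mathbf{S}\| = \bigvee_{x \in X} \mathbf{a}(x) \wedge \mathbf{S}(x). \]
Since $\|\mathbf{a} = \mathbf{a}'\| \wedge \|\mathbf{a} \in \mathbf{S}\| \leq \|\mathbf{a}' \in \mathbf{S}\|$, whether $\|\mathbf{a} \in \mathbf{S}\| \in \U$ depends only on $[\mathbf{a}]$. Let $\mathbf{S}/\U = \{[\mathbf{a}] : \|\mathbf{a} \in \mathbf{S}\| \in \U\}$. Say that a subset of $X^\B/\U$ is named if it is of this form.

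Say that $\U$ is $\lambda$-separating if for every nonempty $X$ and all disjoint $Y_0, Y_1 \subseteq X^\B/\U$ of size at most $\lambda$, some named set contains $Y_0$ and is disjoint from $Y_1$.
\end{definition}

Note that $X^\B/\U$ has at most $|\B|^{|X|}$ named subsets.

\begin{remark}\label{Localize}
Suppose $\mathbf{u} \in \U$, and let $\U \res \mathbf{u} = \U \cap (\B \res \mathbf{u})$. Taking meets with $\mathbf{u}$ maps $X^\B$ onto $X^{\B \res \mathbf{u}}$, and commutes with $\|\mathbf{a} = \mathbf{a}'\|$ and $\|\mathbf{a} \in \mathbf{S}\|$. So it induces a bijection between the two ultrapowers under which the named sets correspond. Hence if $\U$ is nonprincipal and $\lambda$-separating, then so is $\U \res \mathbf{u}$.
\end{remark}

The following is the counterpart for names of Lemma 4.3 of \cite{CardChar}.

\begin{lemma}\label{SepLemma}
If $\U$ $\lambda^+$-saturates some unstable theory, then $\U$ is $\lambda$-separating.
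\end{lemma}
\begin{proof}
Let $X, Y_0, Y_1$ be given. Both $\emptyset$ and $X^\B/\U$ are named, so we can suppose each $Y_i$ is nonempty. Write $Y_i = \{[\mathbf{a}_{\alpha, i}] : \alpha < \lambda\}$, allowing repetitions, and choose $\mathbf{b}_{\alpha, i} \in \U$ as in Theorem~\ref{SatFacts}(A). Define
\[ \mathbf{S}(x) = \bigvee_{\alpha < \lambda} \mathbf{b}_{\alpha, 0} \wedge \mathbf{a}_{\alpha, 0}(x). \]
Then $\|\mathbf{a}_{\alpha, 0} \in \mathbf{S}\| \geq \mathbf{b}_{\alpha, 0}$ for each $\alpha$, so $Y_0 \subseteq \mathbf{S}/\U$. On the other hand, for each $\beta$,
\[ \mathbf{b}_{\beta, 1} \wedge \|\mathbf{a}_{\beta, 1} \in \mathbf{S}\| = \bigvee_{\alpha < \lambda} \mathbf{b}_{\beta, 1} \wedge \mathbf{b}_{\alpha, 0} \wedge \|\mathbf{a}_{\alpha, 0} = \mathbf{a}_{\beta, 1}\| = 0. \]
So $Y_1$ is disjoint from $\mathbf{S}/\U$.
\end{proof}

In the next lemma, the device of running a ladder system along the antichain of Lemma~\ref{SigmaLemma} is taken from Ulrich's proof of Theorem~\ref{Known}(A).

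\begin{lemma}\label{UnnamedLemma}
Suppose $\U$ is nonprincipal, and write $\kappa = \cc(\B)$. Then some subset of $(\kappa \times \kappa)^\B/\U$ is not named.
\end{lemma}
\begin{proof}
Write $\sigma = \sigma_\U$ and let $(\mathbf{c}_\gamma : \gamma < \sigma)$ be as in Lemma~\ref{SigmaLemma}. Since $\sigma < \kappa$ are both regular, $E := \{\alpha < \kappa : \cof(\alpha) = \sigma\}$ is stationary in $\kappa$. For $\alpha \in E$, fix a strictly increasing cofinal map $L_\alpha : \sigma \to \alpha$. Let $\mathbf{p}_\alpha \in (\kappa \times \kappa)^\B$ take the value $\mathbf{c}_\gamma$ at $(L_\alpha(\gamma), \alpha)$ for each $\gamma < \sigma$, and the value $0$ elsewhere. We show that $\Gamma := \{[\mathbf{p}_\alpha] : \alpha \in E\}$ is not named.

Suppose towards a contradiction that $\Gamma = \mathbf{S}/\U$. For $\xi, \eta < \kappa$, put
\[ \mathbf{e}_\xi(\eta) = \mathbf{S}(\xi, \eta) \wedge \lnot \bigvee_{\eta' < \eta} \mathbf{S}(\xi, \eta'). \]
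For fixed $\xi$, these elements are pairwise disjoint and have join $\bigvee_\eta \mathbf{S}(\xi, \eta)$. Let $\mathbf{f}_\xi \in \kappa^\B$ agree with $\mathbf{e}_\xi$ at each $\eta > 0$, and put $\mathbf{f}_\xi(0) = \lnot \bigvee_{\eta > 0} \mathbf{e}_\xi(\eta)$. Then $\mathbf{f}_\xi(\eta) \wedge \mathbf{S}(\xi, \eta) \geq \mathbf{e}_\xi(\eta)$ for all $\eta$, and so
\begin{equation}\label{Uniformize}
\bigvee_{\eta < \kappa} \mathbf{f}_\xi(\eta) \wedge \mathbf{S}(\xi, \eta) = \bigvee_{\eta < \kappa} \mathbf{S}(\xi, \eta).
\end{equation}
By the $\kappa$-c.c.\ and the regularity of $\kappa$, there is $g(\xi) < \kappa$ such that $\mathbf{f}_\xi(\eta) = 0$ for all $\eta \geq g(\xi)$. Choose $\alpha \in E$ closed under $g$.

Define $\mathbf{q} \in (\kappa \times \kappa)^\B$ by $\mathbf{q}(L_\alpha(\gamma), \eta) = \mathbf{c}_\gamma \wedge \mathbf{f}_{L_\alpha(\gamma)}(\eta)$ for $\gamma < \sigma$ and $\eta < \kappa$, with all other values $0$. By (\ref{Uniformize}),
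\[ \|\mathbf{q} \in \mathbf{S}\| = \bigvee_{\gamma < \sigma} \Big( \mathbf{c}_\gamma \wedge \bigvee_{\eta < \kappa} \mathbf{S}(L_\alpha(\gamma), \eta) \Big) \geq \|\mathbf{p}_\alpha \in \mathbf{S}\| \in \U. \]
Thus $[\mathbf{q}] \in \Gamma$; say $\|\mathbf{q} = \mathbf{p}_\beta\| \in \U$, where $\beta \in E$.

Since $\alpha$ is closed under $g$, the function $\mathbf{q}$ vanishes outside $\alpha \times \alpha$, while $\mathbf{p}_\beta$ vanishes outside $\beta \times \{\beta\}$. As $\|\mathbf{q} = \mathbf{p}_\beta\| \neq 0$, we must have $\beta < \alpha$. But then
\[ \|\mathbf{q} = \mathbf{p}_\beta\| \leq \bigvee \{\mathbf{c}_\gamma : L_\alpha(\gamma) < \beta\}. \]
The right side is a join of fewer than $\sigma$ of the $\mathbf{c}_\gamma$, so it is not in $\U$, a contradiction.
\end{proof}

\section{Size and Saturation}\label{SizeSec}

To count names, we would like to have $|\B|^\theta = |\B|$ for all infinite $\theta < \cc(\B)$. This can fail, for instance for the product of $\mathcal{P}(\omega_1)$ with a c.c.c.\ algebra of size $\beth_{\omega_1}$. However, it always holds below a suitable element of $\U$.

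\begin{lemma}\label{ArithLemma}
Suppose $\U$ is nonprincipal. Then there is $\mathbf{u} \in \U$ such that $|\B \res \mathbf{u}|^\theta = |\B \res \mathbf{u}|$ for every infinite cardinal $\theta < \cc(\B \res \mathbf{u})$.
\end{lemma}
\begin{proof}
For a cardinal $\nu \geq 1$, let $D_\nu$ be the set of nonzero $\mathbf{b}$ with $|\B \res \mathbf{b}| \leq \nu$. Any nonzero element below a member of $D_\nu$ is again in $D_\nu$, so $D_\nu$ is dense below $\bigvee D_\nu$. Let $\rho$ be least such that $\bigvee D_\rho \in \U$; note that $\rho \geq 2$. Among the $\mathbf{u} \in \U$ below $\bigvee D_\rho$, choose one for which $\cc(\B \res \mathbf{u})$ is least. We show this works.

Replacing $\B$ by $\B \res \mathbf{u}$, we can suppose $\mathbf{u} = 1$. Write $\mu = |\B|$ and $\kappa = \cc(\B)$. Now $D_\rho$ is dense, and for every $\theta < \kappa$ there is an antichain of size $\theta$ below each element of $\U$.

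Some maximal antichain is contained in $D_\rho$, so $\mu \leq \rho^\tau$ for some $\tau < \kappa$. Hence it suffices to show that $\rho^\theta \leq \mu$ for every infinite $\theta < \kappa$, since then $\mu^\theta \leq \rho^{\tau \cdot \theta} \leq \mu$. Fix such a $\theta$.

For $1 \leq \nu < \rho$, put $\mathbf{v}_\nu = \lnot \bigvee D_\nu$. These elements decrease with $\nu$, and they belong to $\U$ by the choice of $\rho$. Every nonzero $\mathbf{b} \leq \mathbf{v}_\nu$ has $|\B \res \mathbf{b}| > \nu$. Taking an antichain of size $\theta$ below $\mathbf{v}_\nu$, we get
\begin{equation}\label{SuccBound}
(\nu^+)^\theta \leq \mu \qquad \mbox{for all } 1 \leq \nu < \rho,
\end{equation}
where $\nu^+ = \nu + 1$ if $\nu$ is finite. So we are done unless $\rho$ is an infinite limit cardinal. Suppose it is, and put $\mathbf{w} = \bigwedge_{\nu < \rho} \mathbf{v}_\nu$.

Suppose first that $\mathbf{w} \in \U$. Then there is an antichain of size $\theta$ below $\mathbf{w}$, and each of its members $\mathbf{b}$ has $|\B \res \mathbf{b}| \geq \rho$. Thus $\rho^\theta \leq \mu$.

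Suppose next that $\mathbf{w} \notin \U$. Then the sequence $(\mathbf{v}_\nu)$ is not eventually constant. So we can choose an increasing sequence $(\nu_i : i < \cof(\rho))$ of nonzero cardinals, cofinal in $\rho$, with $\mathbf{v}_{\nu_{i+1}} < \mathbf{v}_{\nu_i}$ for all $i$. The elements $\mathbf{v}_{\nu_i} \wedge \lnot \mathbf{v}_{\nu_{i+1}}$ form an antichain, whence
\[ \mu \geq \prod_{i < \cof(\rho)} \nu_i = \rho^{\cof(\rho)}; \]
the equality is Lemma 5.9 of \cite{Jech}. By the inductive formula for exponentiation (Theorem 5.20 of \cite{Jech}), $\rho^\theta$ is equal to $\rho$, or to $\rho^{\cof(\rho)}$, or to $\nu^\theta$ for some $\nu < \rho$. Together with (\ref{SuccBound}), this gives $\rho^\theta \leq \mu$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{Main}]
By Lemma~\ref{SepLemma}, it suffices to show that if $\U$ is nonprincipal and $\lambda$-separating, then $2^\lambda \leq |\B|$. Write $\mu = |\B|$ and $\kappa = \cc(\B)$. By Remark~\ref{Localize} and Lemma~\ref{ArithLemma}, we can suppose that $\mu^\theta = \mu$ for all infinite $\theta < \kappa$.

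Suppose towards a contradiction that $\mu < 2^\lambda$. Then $\B$ has no antichain of size $\lambda$, so $\kappa \leq \lambda$.

We claim that $|(\beta \times \beta)^\B/\U| < \lambda$ for every infinite ordinal $\beta < \kappa$. Otherwise, choose $Y \subseteq (\beta \times \beta)^\B/\U$ of size $\lambda$. Every $Y_0 \subseteq Y$ can be separated from $Y \setminus Y_0$, and so is the intersection of $Y$ with a named set. Thus $2^\lambda \leq \mu^{|\beta|} = \mu$, contrary to assumption.

By the $\kappa$-c.c.\ and the regularity of $\kappa$, every $\mathbf{a} \in (\kappa \times \kappa)^\B$ vanishes outside $\beta \times \beta$ for some infinite $\beta < \kappa$. So the claim gives
\[ |(\kappa \times \kappa)^\B/\U| \leq \kappa \cdot \lambda = \lambda. \]
Hence every subset of $(\kappa \times \kappa)^\B/\U$ can be separated from its complement, and is therefore named. This contradicts Lemma~\ref{UnnamedLemma}.
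\end{proof}

The bound cannot be improved:

\begin{corollary}\label{Sharp}
Suppose $T$ is unstable, and $\mu$ is the cardinality of some complete Boolean algebra. Then the following are equivalent:
\begin{itemize}
\item[(A)] Some nonprincipal ultrafilter on some complete Boolean algebra of size $\mu$ $\lambda^+$-saturates $T$;
\item[(B)] $2^\lambda \leq \mu$.
\end{itemize}
In particular, the least $\mu$ satisfying (A) is $2^\lambda$.
\end{corollary}
\begin{proof}
(A) implies (B) by Theorem~\ref{Main}.

(B) implies (A): let $\mathcal{C}$ be a complete Boolean algebra of size $\mu$; then $\mathcal{P}(\lambda) \times \mathcal{C}$ also has size $\mu$. By Kunen \cite{Kunen}, there is an $\aleph_1$-incomplete $\lambda^+$-good ultrafilter $\U_0$ on $\mathcal{P}(\lambda)$. The ultrafilter $\U_0 \times \mathcal{C}$ is nonprincipal. It is $\lambda^+$-good, since a distribution can be refined in the first coordinate, with $0$ in the second for $s \neq \emptyset$. Now apply Theorem~\ref{SatFacts}(C).
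\end{proof}

\section{Complete Ultrafilters}\label{CompleteSec}

In this section $\U$ is $\aleph_1$-complete. We use the following facts, for which see Hamkins and Seabold \cite{HS}.

The quotient by $\U$ of the class of all $\B$-names is a model of $ZFC$. It satisfies {\L}o{\'s}'s theorem: $\varphi([\tau_0], \ldots, [\tau_n])$ holds there if and only if $\|\varphi(\tau_0, \ldots, \tau_n)\| \in \U$. Since $\U$ is $\aleph_1$-complete, the quotient is well-founded, and we identify it with its transitive collapse $N_\U$. The map $\jj(x) = [\check{x}]$ is an elementary embedding of $\V$ into a transitive class $M_\U$, and $N_\U = M_\U[G]$, where $G$ is the class of the canonical name $\dot{G}$ for the generic filter. For $\mathbf{b} \in \B$, we have $\|\check{\mathbf{b}} \in \dot{G}\| = \mathbf{b}$, so $\jj(\mathbf{b}) \in G$ if and only if $\mathbf{b} \in \U$.

An element $\mathbf{a} \in X^\B$ corresponds to a name $\tau$ with $\|\tau = \check{x}\| = \mathbf{a}(x)$ for all $x \in X$. This identifies $X^\B/\U$ with $\jj(X)$. A function $\mathbf{S} : X \to \B$ corresponds to the name $\{(\check{x}, \mathbf{S}(x)) : x \in X\}$, and a name $\tau$ gives the function $x \mapsto \|\check{x} \in \tau\|$. So the named subsets of $\jj(X)$ are exactly those that belong to $N_\U$.

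The following contains Theorem~\ref{CompleteFirst}. The equivalence of (B) and (C) is the familiar closure criterion for ultrapowers; see \cite{HS} for the Boolean setting. The point of the theorem is that (A) implies (B).

\begin{theorem}\label{CompleteThm}
Suppose $\U$ is $\aleph_1$-complete. Then the following are equivalent:
\begin{itemize}
\item[(A)] $\U$ $\lambda^+$-saturates some unsimple theory;
\item[(B)] $\jj \res \lambda \in N_\U$;
\item[(C)] $N_\U$ is closed under $\lambda$-sequences;
\item[(D)] $\U$ is $\lambda^+$-good;
\item[(E)] $\U$ $\lambda^+$-saturates every theory.
\end{itemize}
\end{theorem}
\begin{proof}
(A) implies (B): since $\lambda \leq \jj(\lambda)$, for each $\alpha < \lambda$ we can choose $\mathbf{a}_\alpha \in \lambda^\B$ with $[\mathbf{a}_\alpha] = \alpha$. Let $\mathbf{b}_\alpha \in \U$ be as in Theorem~\ref{SatFacts}(B), and define $\mathbf{F} : \lambda \times \lambda \to \B$ by
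\[ \mathbf{F}(\xi, \alpha) = \mathbf{b}_\alpha \wedge \mathbf{a}_\alpha(\xi). \]
If $\alpha \neq \beta$, then $\mathbf{F}(\xi, \alpha) \wedge \mathbf{F}(\xi, \beta) = 0$ for all $\xi$. So with Boolean value $1$, $\mathbf{F}$ names a partial function. Thus $F := \mathbf{F}/\U$ is a function belonging to $N_\U$.

For each $\alpha < \lambda$ we have $\|(\mathbf{a}_\alpha, \check{\alpha}) \in \mathbf{F}\| \geq \mathbf{b}_\alpha$, and so $F(\alpha) = \jj(\alpha)$. The ordinal $\lambda$ is itself an element of $N_\U$, so $\jj \res \lambda = F \res \lambda \in N_\U$.

(B) implies (C): suppose $(\tau_\alpha : \alpha < \lambda)$ is a sequence of names. There is a name for a function on $\check{\lambda}$ which sends each $\check{\alpha}$ to $\tau_\alpha$. This gives a function $H \in N_\U$ with $H(\jj(\alpha)) = [\tau_\alpha]$ for all $\alpha < \lambda$. Then $([\tau_\alpha] : \alpha < \lambda) = H \circ (\jj \res \lambda) \in N_\U$.

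(C) implies (D): let $\mathbf{A}$ be a $\lambda$-distribution in $\U$. By (C), there is a name $\dot{Y}$ with $[\dot{Y}] = \{\jj(\alpha) : \alpha < \lambda\}$. Each finite subset of $[\dot{Y}]$ is $\jj(s)$ for some $s \in [\lambda]^{<\aleph_0}$, and $\jj(\mathbf{A})(\jj(s)) = \jj(\mathbf{A}(s)) \in G$. So by {\L}o{\'s}'s theorem,
\[ \mathbf{u} := \|\dot{Y} \subseteq \check{\lambda}, \mbox{ and } \check{\mathbf{A}}(t) \in \dot{G} \mbox{ for every finite } t \subseteq \dot{Y}\| \in \U. \]
Put $\mathbf{B}(\emptyset) = 1$, and for nonempty $s$ put $\mathbf{B}(s) = \mathbf{u} \wedge \bigwedge_{\alpha \in s} \|\check{\alpha} \in \dot{Y}\|$. Then $\mathbf{B}$ is multiplicative and takes values in $\U$, and $\mathbf{B}(s) \leq \|\check{\mathbf{A}}(\check{s}) \in \dot{G}\| = \mathbf{A}(s)$.

(D) implies (E) by Theorem~\ref{SatFacts}(C), and (E) implies (A) trivially.
\end{proof}

\begin{remark}
If $\B = \mathcal{P}(I)$, then $N_\U = M_\U$ is the usual ultrapower of $\V$. So an $\aleph_1$-complete ultrafilter on a set $\lambda^+$-saturates an unsimple theory precisely when its ultrapower is closed under $\lambda$-sequences. In particular, a $\sigma$-complete ultrafilter on a measurable cardinal $\sigma$ is $\sigma^+$-good, as was observed by Malliaris and Shelah \cite{ConsUlt}.
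\end{remark}

\section{The Chain Condition and Measurable Cardinals}\label{MeasurableSec}

If $\U$ saturates only an unstable theory, then $N_\U$ must still contain all small sets of ordinals.

\begin{theorem}\label{CaptureThm}
Suppose $\U$ is nonprincipal and $\aleph_1$-complete, and $\U$ $\lambda^+$-saturates some unstable theory. Then $\mathcal{P}(\lambda) \subseteq N_\U$ and $N_\U \neq \V$. Hence there is no $A \subseteq \lambda$ with $\V = L[A]$.
\end{theorem}
\begin{proof}
Suppose $A \subseteq \lambda$. Then $A$ and $\lambda \setminus A$ are disjoint subsets of $\jj(\lambda)$ of size at most $\lambda$. By Lemma~\ref{SepLemma}, some $S \in N_\U$ separates them. So $A = S \cap \lambda \in N_\U$, and hence $L[A] \subseteq N_\U$. By Lemma~\ref{UnnamedLemma}, some subset of $\jj(\kappa \times \kappa)$ is not in $N_\U$, where $\kappa = \cc(\B)$.
\end{proof}

In $L[D]$, this determines $\lambda_\U(T)$ for every $\aleph_1$-complete $\U$ and every unstable $T$. Recall that if $\V = L[D]$, where $D$ is a normal measure on $\sigma$, then $GCH$ holds and $\sigma$ is the only measurable cardinal. These results are due to Silver and Solovay; see Chapter 19 of \cite{Jech}.

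\begin{corollary}\label{LDCor}
Suppose $\V = L[D]$, where $D$ is a normal measure on $\sigma$. Suppose $\U$ is nonprincipal and $\aleph_1$-complete, and $T$ is unstable. Then $\lambda_\U(T) = \sigma^+ \leq \cc(\B)$.
\end{corollary}
\begin{proof}
Let $(\mathbf{c}_\gamma : \gamma < \sigma_\U)$ be as in Lemma~\ref{SigmaLemma}. Then $\{X \subseteq \sigma_\U : \bigvee_{\gamma \in X} \mathbf{c}_\gamma \in \U\}$ is a nonprincipal $\aleph_1$-complete ultrafilter on the set $\sigma_\U$. So some measurable cardinal is at most $\sigma_\U$, and therefore $\sigma \leq \sigma_\U < \cc(\B)$.

Since $\U$ meets every maximal antichain of size less than $\sigma$, for each $\xi < \sigma$ every element of $\jj(\xi)$ is of the form $\jj(\xi')$ with $\xi' < \xi$. By induction, $\jj \res \sigma$ is the identity. So $\lambda_\U(T) \geq \sigma^+$, by Theorem~\ref{CompleteThm}.

As $2^\sigma = \sigma^+$, we can enumerate $\mathcal{P}(\sigma) = \{X_\xi : \xi < \sigma^+\}$. Choose $A \subseteq \sigma^+$ coding both $\{(\xi, \gamma) : \gamma \in X_\xi\}$ and $\{\xi : X_\xi \in D\}$. Then $D \in L[A]$, so $\V = L[A]$. Thus $\lambda_\U(T) \leq \sigma^+$, by Theorem~\ref{CaptureThm}.
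\end{proof}

\begin{proof}[Proof of Theorem~\ref{MeasurableFirst}]
Suppose $T$ is nonlow, and hence unstable. If $\U$ is $\aleph_1$-incomplete, apply Theorem~\ref{Known}(B); otherwise, apply Corollary~\ref{LDCor}.

For the last statement, an ultrafilter as in Theorem~\ref{Known}(D) must be nonprincipal, since a principal ultrafilter saturates every theory. It $\cc(\B)^+$-saturates every simple theory, and some simple theories are nonlow (see Section 6 of \cite{CardChar}). So no such ultrafilter exists in $L[D]$.
\end{proof}

\begin{remark}
By Theorem~\ref{Known}(C), the bound of Theorem~\ref{MeasurableFirst} does not extend to any low theory. So in $L[D]$, the theories which obey the chain condition bound are exactly the nonlow theories. In the presence of a supercompact cardinal they are exactly the unsimple theories.
\end{remark}

Two problems are left open by our results. For the first, Theorem~\ref{MeasurableFirst} shows that a positive solution in $ZFC$ cannot come from an algebra with the $\lambda$-c.c. The second asks whether Malliaris's ultrafilters that are good for equality \cite{HypSeq} must be good (see \cite{SmallRange}). Theorem~\ref{CompleteThm} answers it positively for $\aleph_1$-complete ultrafilters, but the proof depends on well-foundedness.

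\vspace{2 mm}

\noindent \textbf{Question.} Does $ZFC$ prove that for some $\lambda$, some ultrafilter $\lambda^+$-saturates precisely the simple theories?

\vspace{2 mm}

\noindent \textbf{Question.} Suppose $\U$ is $\aleph_1$-incomplete and $\lambda^+$-saturates some unsimple theory. Must $\U$ be $\lambda^+$-good?

\begin{thebibliography}{99}

\bibitem{HS} J.~D. Hamkins and D.~E. Seabold. Well-founded Boolean ultrapowers as large cardinal embeddings. arXiv:1206.6075, 2012.

\bibitem{Jech} T. Jech. \emph{Set Theory}. Third millennium edition, Springer, 2003.

\bibitem{Keisler} H.~J. Keisler. Ultraproducts which are not saturated. \emph{J. Symbolic Logic}, 32:23--46, 1967.

\bibitem{Kunen} K. Kunen. Ultrafilters and independent sets. \emph{Trans. Amer. Math. Soc.}, 172:299--306, 1972.

\bibitem{HypSeq} M. Malliaris. Hypergraph sequences as a tool for saturation of ultrapowers. \emph{J. Symbolic Logic}, 77:195--223, 2012.

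\bibitem{DividingLine} M. Malliaris and S. Shelah. A dividing line within simple unstable theories. \emph{Adv. Math.}, 249:250--288, 2013.

\bibitem{IndFunct} M. Malliaris and S. Shelah. Model-theoretic properties of ultrafilters built by independent families of functions. \emph{J. Symbolic Logic}, 79:103--134, 2014.

\bibitem{ConsUlt} M. Malliaris and S. Shelah. Constructing regular ultrafilters from a model-theoretic point of view. \emph{Trans. Amer. Math. Soc.}, 367:8139--8173, 2015.

\bibitem{SmallRange} M. Malliaris and S. Shelah. Saturating the random graph with an independent family of small range. In \emph{Logic Without Borders}, De Gruyter, 2015. arXiv:1208.5585.

\bibitem{Optimals} M. Malliaris and S. Shelah. Existence of optimal ultrafilters and the fundamental complexity of simple theories. \emph{Adv. Math.}, 290:614--681, 2016.

\bibitem{Mansfield} R. Mansfield. The theory of Boolean ultrapowers. \emph{Ann. Math. Logic}, 2:297--323, 1971.

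\bibitem{Low} D. Ulrich. Low is a dividing line in Keisler's order. arXiv:1704.01537, 2017.

\bibitem{BVModels} D. Ulrich. Keisler's order and full Boolean-valued models. arXiv:1810.05335, 2018.

\bibitem{Pseudosat} D. Ulrich. Pseudosaturation and the interpretability orders. arXiv:1811.05448, 2018.

\bibitem{CardChar} D. Ulrich. Cardinal characteristics of models of set theory. arXiv:1811.05444, 2018.

\end{thebibliography}

\end{document}
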